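\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\mathrm{Lap}}

\title{A Short Proof for Differentially Private All-Pairs Min Cut Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aamand, Chen, Dalirrooyfard, Mitrovi\'c, Silwal and Xu recently showed that the min cut values of all vertex pairs in an $n$-vertex weighted graph can be released with additive error $\tilde O(\sqrt n)$ under approximate differential privacy. Their algorithm runs the sparse vector technique along a decreasing sequence of thresholds, and needs an additional stage when the weights are unbounded.

We give a short proof of the same bound. We run a private version of Kruskal's algorithm on the table of min cut values, and answer each pair with the smallest noisy label on its tree path. The analysis uses no thresholds and no induction, and it treats all non-negative weights at once. The only result it cites is advanced composition.
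\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be an undirected graph with $n$ vertices and non-negative edge weights. For distinct $s,t\in V$, the min cut value $\lambda(s,t)$ is the least total weight of the edges crossing a bipartition of $V$ that separates $s$ from $t$. We want to release all of these values under differential privacy (DP), where neighboring graphs differ by at most one in the weight of one edge.

If the cuts themselves must be released, the optimal additive error is $\tilde\Theta(n)$, both for one pair~\cite{DMN23} and for all pairs~\cite{ACD25}. Adding independent noise to the $\binom n2$ values also gives error $\tilde O(n)$. Aamand, Chen, Dalirrooyfard, Mitrovi\'c, Silwal and Xu~\cite{ACD26} showed that the values can in fact be released with error $\tilde O(\sqrt n)$. We give a simpler proof of their theorem, in the following explicit form.

\begin{theorem}\label{thm:main}
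Let $\eps>0$ and $\delta,\beta\in(0,1)$. There is an $(\eps,\delta)$-DP algorithm that, given an $n$-vertex graph with arbitrary non-negative weights, outputs estimates $\tilde\lambda(s,t)$ such that, with probability at least $1-\beta$,
\begin{equation}\label{eq:explicit}
\max_{s\ne t}|\tilde\lambda(s,t)-\lambda(s,t)|
\le \frac{6\sqrt{2n(\ln(1/\delta)+\eps)}}{\eps}\,\ln\frac{n^3}{\beta}.
\end{equation}
Whenever $\eps=O(\log(1/\delta))$, and in particular for all $\eps\le1$ and $\delta\le1/2$, this error is
\begin{equation}\label{eq:asymptotic}
O\left(\frac{\sqrt{n\log(1/\delta)}}{\eps}\bigl(\log n+\log(1/\beta)\bigr)\right).
\end{equation}
\end{theorem}

The bound \eqref{eq:asymptotic} is the main theorem of~\cite{ACD26}. It is stated there without upper limits on $\eps$ and $\delta$. However, its proof invokes a sparse vector theorem that assumes $\eps<1$, and \eqref{eq:asymptotic} cannot hold uniformly as $\delta\to1$ (see the end of Section~\ref{sec:alg}). We therefore read it with $\eps<1$ and $\delta$ bounded away from $1$, and Theorem~\ref{thm:main} covers all of that range. When $\eps$ is much larger than $\log(1/\delta)$, we claim only \eqref{eq:explicit}.

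The algorithm of~\cite{ACD26} lowers a threshold step by step, and uses the sparse vector technique to merge groups of vertices whose connectivity exceeds it. Its analysis needs a variant of the sparse vector utility theorem, a count of the queries, and an induction over the thresholds. Because the number of thresholds depends on the weights, it also needs a preliminary private estimate of all values, together with the Gomory--Hu bound on the number of distinct values. All of these steps disappear if each merge is sampled directly. What remains is a tree path from $s$ to $t$ with two properties: one of its edges crosses a minimum $s$-$t$ cut, and each of its edges was chosen while the pair $\{s,t\}$ was itself a candidate.

\paragraph{Earlier Work.}
The idea of spending privacy only on $n-1$ merges is from~\cite{ACD26}. Gomory and Hu~\cite{GH61} observed that a maximum spanning tree of the table $\lambda$ determines the whole table through path minima. Lemma~\ref{lem:path} below is a noise-tolerant form of their observation. Running Kruskal's algorithm~\cite{Kru56} with the exponential mechanism~\cite{MT07}, and then measuring the selected pairs, was done by McKenna, Miklau and Sheldon~\cite{MMS21} to generate synthetic data. Pagh, Retschmeier, Wu and Zhang~\cite{PRWZ25} study the same selection procedure for private spanning trees, where the error in total tree weight is $\tilde\Theta(n^{3/2})$. Our contribution is to apply this known procedure to the table $\lambda$, and to show that each estimate then suffers the error of a single round only.

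\paragraph{Open Problems.}
We do not narrow the gap between Theorem~\ref{thm:main} and the $\Omega(\log^{3/2}n)$ lower bound of~\cite{ACD26}. We also do not know whether error $\tilde O(\sqrt n)$ is possible under pure DP.

\section{Preliminaries}

The vertex set $V$ is public, $n=|V|\ge2$, and $E=\binom V2$, with weight zero on absent edges. For a pair $e=\{u,v\}$ we write $\lambda(e)=\lambda(u,v)$. The Laplace distribution $\Lap(b)$ has density $\frac1{2b}\exp(-|z|/b)$, so $\Pr[|\Lap(b)|>\alpha]=\exp(-\alpha/b)$ for $\alpha\ge0$.

\begin{definition}[Differential Privacy]
Two graphs on $V$ are \emph{neighbors} if their weights agree on all edges but one, where they differ by at most $1$. An algorithm $\mathcal A$ is $(\eps,\delta)$-DP if
\[
\Pr[\mathcal A(G)\in O]\le \exp(\eps)\Pr[\mathcal A(G')\in O]+\delta
\]
for all neighbors $G,G'$ and all measurable sets $O$ of outputs. It is $\eps$-DP if this holds with $\delta=0$.
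\end{definition}

We use the advanced composition theorem of Dwork, Rothblum and Vadhan~\cite{DRV10}, with the constants of Bun and Steinke.

\begin{theorem}[{Advanced Composition \cite[Propositions 1.3 and 1.4, Lemma 2.3]{BS16}}]\label{thm:comp}
Suppose an algorithm has at most $k$ rounds, and each round is $\eps_0$-DP for every fixed value of the earlier outputs. Then, for every $\delta\in(0,1)$, the sequence of all outputs is
\[
\Bigl(\tfrac12k\eps_0^2+\eps_0\sqrt{2k\ln(1/\delta)},\ \delta\Bigr)\text{-DP}.
\]
\end{theorem}

\section{Algorithm for DP All-Pairs Min-Cut Values}\label{sec:alg}

Set
\[
b=\frac{3\sqrt{2n(\ln(1/\delta)+\eps)}}{\eps}
\qquad\text{and}\qquad
\alpha=b\ln\frac{n^3}{\beta}.
\]
The algorithm starts from the forest on $V$ with no edges. In round $i=1,\dots,n-1$, let $U_i$ be the set of all vertex pairs that the forest does not yet connect, and do the following.
\begin{enumerate}
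\item Sample $e_i\in U_i$, choosing each $e\in U_i$ with probability proportional to $\exp(\lambda(e)/b)$.
\item Add $e_i$ to the forest with the label $x_i=\lambda(e_i)+Z_i$, where $Z_i\sim\Lap(b)$ is drawn independently.
\end{enumerate}
The result is a labeled spanning tree on $V$. The estimate $\tilde\lambda(s,t)$ is the smallest label on the tree path from $s$ to $t$.

We begin with privacy.

\begin{lemma}\label{lem:privacy}
The algorithm is $(\eps,\delta)$-DP.
\end{lemma}

\begin{proof}
Fix the outputs of the rounds before round $i$. This fixes $U_i$, and the density of $(e_i,x_i)$ at $(e,x)\in U_i\times\mathbb R$ is
\[
\exp(\lambda(e)/b)\;\cdot\;\frac{1}{\sum_{f\in U_i}\exp(\lambda(f)/b)}\;\cdot\;\frac{\exp(-|x-\lambda(e)|/b)}{2b}.
\]
Passing to a neighboring graph changes the weight of every cut by at most $1$, and hence every value $\lambda(f)$ by at most $1$. Each of the three terms therefore changes by a factor of at most $\exp(1/b)$, so the round is $(3/b)$-DP.

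Apply Theorem~\ref{thm:comp} with $k=n$ and $\eps_0=3/b$. Writing $r=\eps/(\ln(1/\delta)+\eps)\in(0,1)$, the first privacy parameter is
\[
\eps\left(r/4+\sqrt{1-r}\right)\le\eps\,(r/4+1-r/2)\le\eps.
\]
The estimates are a function of $(e_i,x_i)_{i<n}$, so they are $(\eps,\delta)$-DP as well.
\end{proof}

Call round $i$ \emph{good} if
\[
\lambda(e_i)\ge\max_{f\in U_i}\lambda(f)-\alpha
\qquad\text{and}\qquad
|x_i-\lambda(e_i)|\le\alpha.
\]

\begin{lemma}\label{lem:path}
If all rounds are good, then $\lambda(s,t)-2\alpha\le\tilde\lambda(s,t)\le\lambda(s,t)+\alpha$ for all distinct $s,t\in V$.
\end{lemma}

\begin{proof}
Let $P$ be the tree path from $s$ to $t$. A minimum $s$-$t$ cut of $G$ separates the endpoints of some edge $e_j$ of $P$, so $\lambda(e_j)\le\lambda(s,t)$. Hence
\[
\tilde\lambda(s,t)\le x_j\le\lambda(e_j)+\alpha\le\lambda(s,t)+\alpha.
\]
Now let $e_i$ be any edge of $P$. Since $P$ is the only $s$-$t$ path in the final tree, $s$ and $t$ were not connected before $e_i$ was added. Thus $\{s,t\}\in U_i$, and
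\[
x_i\ge\lambda(e_i)-\alpha\ge\lambda(s,t)-2\alpha.
\]
Taking the minimum over the edges of $P$ gives the lower bound.
\end{proof}

The theorem now follows from a union bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Privacy is Lemma~\ref{lem:privacy}. For accuracy, condition on the rounds before round $i$. A pair $e\in U_i$ with $\lambda(e)<\max_{f\in U_i}\lambda(f)-\alpha$ is sampled with probability at most $\exp(-\alpha/b)$, by comparison with a maximizing pair. Also, $|Z_i|>\alpha$ with probability $\exp(-\alpha/b)$. So round $i$ fails to be good with probability at most
\[
(|U_i|+1)\exp(-\alpha/b)\le n^2\cdot\frac{\beta}{n^3}=\frac\beta n.
\]
With probability at least $1-\beta$ all $n-1$ rounds are therefore good. Lemma~\ref{lem:path} then bounds every error by $2\alpha$, which is the right-hand side of \eqref{eq:explicit}.
\end{proof}

\paragraph{Remark on the Range of $\delta$.}
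No algorithm achieves \eqref{eq:asymptotic} with an absolute constant for all $\delta<1$. Take $n=2$, $\eps=1/2$ and $\beta=(1-\delta)/3$. As $\delta\to1$, the bound \eqref{eq:asymptotic} tends to $0$, so it is eventually below $1/2$. Consider the neighboring graphs whose single edge has weight $0$ and $1$. The event $\tilde\lambda<1/2$ would have probability at least $1-\beta$ on the first and at most $\beta$ on the second. Privacy would then give $1-\delta\le(1+\exp(1/2))\beta<3\beta=1-\delta$, a contradiction.

\section*{Declaration of AI Use}
This paper was written by an AI model.

\end{document}
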